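\documentclass[reqno,a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmkaux}[theorem]{Remark}
\newtheorem{exaux}[theorem]{Example}
\newenvironment{remark}{\begin{rmkaux}}{\hfill$\lhd$\end{rmkaux}}
\newenvironment{example}{\begin{exaux}}{\hfill$\lhd$\end{exaux}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\dfn}[1]{\underline{\it #1}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
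\newcommand{\CR}{\mathcal{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\RZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sSU}{\mathsf{SU}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Grb}{\mathsf{LBGrb}^\nabla}
\newcommand{\Gb}{\Gamma_{\mathrm{b}}}
\newcommand{\Gn}{\Gamma_{\mathrm{n}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\DD}{\mathrm{dd}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\di}{\mathrm{i}}
\newcommand{\de}{\mathrm{e}}

\title{\bf Prequantum 2-Hilbert Spaces\\ for Non-Torsion Bundle Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
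We associate a non-zero prequantum 2-Hilbert space to every line bundle gerbe with connection on a connected manifold of dimension at least two. Bunk, S\"amann and Szabo did so when the Dixmier-Douady class is torsion; their category is zero otherwise. Ours consists of twisted Hilbert bundles with connection and their parallel morphisms. It is semisimple, has finite-dimensional inner products, and contains theirs as its finite-rank part. The main step is to show that tensoring with a generic twisted Hilbert bundle preserves finite length. This leads to a closed symmetric monoidal 2-category of bundle gerbes in which every morphism category is non-zero, semisimple and abelian. Prequantisation embeds it fully faithfully into the module categories over higher functions, so that the 2-Hilbert space remembers the Dixmier-Douady class. We also prove that transgression by Wilson loops has no local extension to infinite rank.
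\end{abstract}

\tableofcontents

\section{Introduction and summary}

In this paper we remove the torsion hypothesis from the construction of the prequantum 2-Hilbert space of a line bundle gerbe. We keep the features that made this construction work in~\cite{BSS}: morphisms between sections are parallel, the categories are semisimple, and sections of different gerbes can be multiplied.

\subsection{Motivation and context}

A 2-plectic manifold $(M,\omega)$ with integral periods is prequantised by a line bundle gerbe $\CL$ of curvature $-2\pi\,\di\,\omega$, and the role of wavefunctions is played by $\CL$-twisted vector bundles with connection~\cite{Rogers}. Working in Waldorf's 2-category of bundle gerbes~\cite{Waldorf}, Bunk, S\"amann and Szabo proved that these form a semisimple 2-Hilbert space $\Gamma(M,\CL)$, which depends functorially and monoidally on $\CL$~\cite[Theorem~5.9]{BSS}. The construction was developed further in~\cite{BS,Bunk,BMS}, again for torsion gerbes.

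A section of rank $n$ forces $n\,\DD(\CL)=0$, as one sees by taking determinants. Hence $\Gamma(M,\CL)=0$ unless the Dixmier-Douady class $\DD(\CL)$ is torsion. This excludes every closed 2-plectic 3-manifold, in particular $S^3$ and $T^3$, and every compact simple Lie group with its canonical 3-form.

Sections of infinite rank exist for all gerbes~\cite{DixDou,Brylinski,BCMMS}. The difficulty, explained in~\cite[Section~8]{BSS}, is the inner product. The obvious candidate is the space of parallel Hilbert-Schmidt morphisms. It vanishes for a non-torsion gerbe, because a non-zero element would produce an eigenbundle of finite rank. Allowing non-parallel morphisms instead destroys the abelian structure. Operator algebras offer other notions of higher Hilbert space, such as $\mathrm{W}^*$-categories with their canonical inner product~\cite{HNP} and the 2-Hilbert bundles of~\cite{KLW}, but these are in general not semisimple.

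We use all bounded parallel morphisms, and restrict the sections instead. If the holonomy of a section is irreducible, then its parallel endomorphisms are the scalars, whatever its rank. Finite sums of such sections form a 2-Hilbert space; we call them \emph{normalisable}. However, a tensor product of normalisable sections need not be normalisable, just as a product of $L^2$-functions need not lie in $L^2$. We therefore consider the analogue of $L^\infty$: a section is \emph{bounded} if tensoring with it preserves normalisability. The problem is then to find any bounded section of infinite rank.

\subsection{Summary of results}

We solve this problem by showing that a generic connection will do. Write $\Gb(M,\CL)\subset\Gn(M,\CL)$ for the categories of bounded and of normalisable sections.

\begin{theorem}\label{thm:main}
Let $M$ be a connected manifold of dimension at least two, and consider arbitrary line bundle gerbes with connective structure on $M$.
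\begin{enumerate}
\item $\Gb(M,\CL)$ and $\Gn(M,\CL)$ are semisimple abelian 2-Hilbert spaces, whose inner products are the finite-dimensional spaces of parallel morphisms. Both have continuum many isomorphism classes of simple objects. In both, the objects of finite rank form the 2-Hilbert space $\Gamma(M,\CL)$ of~\cite{BSS}.
\item On every $\CL$-twisted Hilbert bundle of infinite rank, a dense $G_\delta$ set of connections defines simple bounded sections.
\item Gerbes, bounded 1-morphisms and parallel 2-morphisms form a closed symmetric monoidal 2-category $\Grb_{\rm b}(M)$. Its morphism categories are non-zero, semisimple and abelian, and the tensor product of 1-morphisms has internal homs.
\item Taking bounded sections is a lax monoidal 2-functor on $\Grb_{\rm b}(M)$. It identifies the category of 1-morphisms $\CL_1\to\CL_2$ with the category of unitary $\Gb(M,\CI_0)$-module functors $\Gb(M,\CL_1)\to\Gb(M,\CL_2)$. In particular, these two modules are equivalent if and only if $\DD(\CL_1)=\DD(\CL_2)$.
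\end{enumerate}
\end{theorem}

Item (1) is Theorem~\ref{thm:2hilb}. Item (2) combines Proposition~\ref{prop:generic} with Theorem~\ref{thm:key}, which is the technical core of the paper. Item (3) is Theorem~\ref{thm:2cat}, and item (4) is Theorem~\ref{thm:functor} with Corollary~\ref{cor:dd}. The line bundle gerbe metric also extends, and it still takes values in vector bundles of finite rank (Corollary~\ref{cor:metric}).

One would like the transgression functor of~\cite[Section~7]{BSS} to survive as well. It has a formal extension which discards all summands of infinite rank. We prove in Theorem~\ref{thm:nogo} that no additive extension can be local, in the sense that its value at a loop depends only on the restriction of the section to that loop.

We make no attempt to treat polarisations.

\subsection{Outline}

Section~\ref{sec:prelim} sets up Hilbert sections and their holonomy. Section~\ref{sec:bounded} introduces bounded sections and proves that they are generic. Section~\ref{sec:2cat} describes the resulting 2-category, and Section~\ref{sec:2hilb} the 2-Hilbert spaces. Section~\ref{sec:trans} concerns transgression, and Section~\ref{sec:outlook} lists what remains open. Two appendices contain a lemma on representations of $\fru(\infty)$ and the proof of Theorem~\ref{thm:functor}.

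\subsection{Notation}

Throughout, $M$ is connected, second countable and of dimension $d\geq2$. Hilbert spaces are complex and separable, and inner products are antilinear in the first slot. We write $\CB(H)$, $\sU(H)$ and $\fru(H)$ for the bounded, the unitary and the bounded skew-adjoint operators on $H$. Operator-valued functions and forms are always smooth in the \emph{norm} topology. A prime on an algebra of operators denotes its commutant. The category of finite-dimensional Hilbert spaces is $\Hilb$.

Given an orthonormal basis $(e_j)_{j\in\NN}$ of a Hilbert space $K$, we write $e_{jk}$ for the matrix units, and $\frsu(\infty)\subset\fru(\infty)\subset\fru(K)$ for the unions of the Lie algebras $\frsu(n)$ and $\fru(n)$.

\section{Preliminaries on Hilbert sections}\label{sec:prelim}

In this section we recall twisted Hilbert bundles and translate them into holonomy representations. The material is standard, but we need it in infinite rank and so include the proofs.

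\subsection{Definitions}

Fix a countable, locally finite good cover $(U_a)_{a\in\NN}$ of $M$ with $U_a\cong\FR^d$. Up to isomorphism, every line bundle gerbe with connective structure is given by an alternating Deligne cocycle $\CL=(g_{abc},A_{ab},B_a)$, where
\begin{equation}
\check\delta g=1~,\qquad A_{bc}-A_{ac}+A_{ab}=-\dd\log g_{abc}~,\qquad B_a-B_b=\dd A_{ab}~.
\end{equation}
The tensor product $\CL_1\otimes\CL_2$, the dual $\CL^*$ and the trivial gerbe $\CI_0$ are given by the group structure on cocycles, and $\DD(\CL)=[g]\in H^3(M,\RZ)$.

\begin{definition}
A \dfn{Hilbert section} $E$ of $\CL$ consists of a Hilbert space $H_E$, smooth maps $\alpha_{ab}:U_{ab}\to\sU(H_E)$ and forms $\theta_a\in\Omega^1(U_a,\fru(H_E))$ with
\begin{equation}\label{eq:section}
\alpha_{ab}\,\alpha_{bc}=g_{abc}\,\alpha_{ac}~,\qquad
\theta_b=\alpha_{ab}^{-1}\,\theta_a\,\alpha_{ab}+\alpha_{ab}^{-1}\,\dd\alpha_{ab}+A_{ab}~.
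\end{equation}
We call $\alpha$ the \dfn{twisted bundle}, $\theta$ the \dfn{connection} and $\dim H_E$ the \dfn{rank} of $E$. A \dfn{parallel morphism} $f:E\to F$ between Hilbert sections of $\CL$ is a family of smooth maps $f_a$ from $U_a$ to the bounded operators $H_E\to H_F$ with
\begin{equation}
f_a\,\alpha^E_{ab}=\alpha^F_{ab}\,f_b~,\qquad \dd f_a+\theta^F_a\,f_a-f_a\,\theta^E_a=0~.
\end{equation}
We denote the space of these by $\Hom(E,F)$.
\end{definition}

Direct sums are defined in the evident way. If $E$ and $F$ are Hilbert sections of $\CL_1$ and $\CL_2$, then $\alpha^E\otimes\alpha^F$ and $\theta^E\otimes1+1\otimes\theta^F$ define a Hilbert section $E\otimes F$ of $\CL_1\otimes\CL_2$. The complex conjugate $\overline E$ is a Hilbert section of $\CL_1^*$; this is the Riesz dual of~\cite{BSS}. The curvatures $R_a=\dd\theta_a+\theta_a\wedge\theta_a$ agree on overlaps up to conjugation and scalar forms, and parallel morphisms intertwine them.

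The sections of finite rank form the category $\Gamma(M,\CL)$ of~\cite{BSS}, in its local description. As there, one could work over arbitrary surjective submersions, since Hilbert bundles with connection form a stack. Descent then gives equivalent categories, compatibly with tensor products, so nothing below depends on the cover.

\subsection{Holonomy}

A \emph{marked path} is a finite sequence of consecutive steps. Each step is either a smooth path in some $U_a$, carrying the label $a$, or a change of label from $b$ to $a$ at a point $m\in U_{ab}$. A Hilbert section $E$ assigns to the first kind of step the parallel transport of $\dd+\theta_a$, and to the second the operator $\alpha_{ab}(m)$.

Fix a base point $m_0\in U_{a_0}$. Every marked loop $\gamma$ at $(m_0,a_0)$ then has a holonomy $\pi_E(\gamma)\in\sU(H_E)$. These operators form a group, which changes by conjugation with the base point. We have $\pi_{E\otimes F}=\pi_E\otimes\pi_F$, and similarly for sums and conjugates.

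\begin{lemma}\label{lem:hol}
\begin{enumerate}
\item For Hilbert sections $E,F$ of one gerbe, evaluation at the base point identifies $\Hom(E,F)$ with the bounded operators intertwining $\pi_E$ and $\pi_F$.
\item Every closed $\pi_E$-invariant subspace of $H_E$ is the fibre of an orthogonal direct summand of $E$.
\item Let $E\neq0$ and $G$ be Hilbert sections of $\CL_1$ and $\CL_2$. If $H_G=H_E\otimes H$ and $\pi_G(\gamma)\in\pi_E(\gamma)\otimes\sU(H)$ for all $\gamma$, then $G\cong E\otimes X$ for a Hilbert section $X$ of $\CL_1^*\otimes\CL_2$ with fibre $H$. The isomorphism is the identity at the base point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_a(m)$ be a fixed marked path from the base point to the origin of $U_a\cong\FR^d$, followed by the ray to $m$. We arrange that $\kappa_{a_0}(m_0)$ is constant. Transport along $\kappa_a(m)$ solves a linear differential equation in a Banach algebra, so it is smooth in $m$. Use it as a gauge transformation, for all sections at once. In the new gauge, transport along any marked path equals $\pi_E(\gamma)$, where $\gamma$ is the loop obtained by closing up the path with the $\kappa$'s. This applies in particular to $\alpha_{ab}(m)$ and to transport within $U_a$, whose derivative is $-\theta_a$.

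An intertwiner, regarded as a constant function on each $U_a$, therefore intertwines the $\alpha$'s and the $\theta$'s. Conversely, a parallel morphism commutes with transport and is determined by its value at the base point. This proves (1). Likewise an invariant subspace and its complement are preserved by $\alpha$ and $\theta$, which proves (2). In (3) we obtain $\alpha^G=\alpha^E\otimes\beta$ and $\theta^G=\theta^E\otimes1+1\otimes\vartheta$ with smooth $\beta$ and $\vartheta$. Comparing \eqref{eq:section} for $E$ and $G$ shows that $X=(H,\beta,\vartheta)$ is a Hilbert section of $\CL_1^*\otimes\CL_2$.
\end{proof}

From now on we identify parallel morphisms with intertwiners. In particular $\End(E)$ is a von Neumann algebra.

\subsection{Existence}

\begin{proposition}[cf.\ \cite{DixDou,Brylinski,BCMMS}]\label{prop:exist}
Every gerbe has a Hilbert section of infinite rank. It has one of rank one if and only if its Dixmier-Douady class vanishes.
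\end{proposition}

\begin{proof}
Every twisted bundle has a connection, namely $\theta_b=\sum_c\varphi_c\,(\alpha_{cb}^{-1}\dd\alpha_{cb}+A_{cb})$ for a partition of unity $(\varphi_c)$. A twisted bundle of rank one is a cochain with coboundary $g$, which gives the second claim.

For the first, suppose that $\alpha_{ab}:U_{ab}\to\sU(\ell^2)$ has been defined for $a,b<n$. Then $\beta_{ab}=g_{abn}^{-1}\,\alpha_{ab}$ is an untwisted cocycle on $U_n\cap\bigcup_{a<n}U_a$. Since $\sU(\ell^2)$ is contractible in the norm topology~\cite{Kuiper}, the corresponding Hilbert bundle has a continuous unitary trivialisation. Approximating it by a smooth invertible one and taking the unitary part of the polar decomposition, we get smooth unitary $h_a$ with $\beta_{ab}=h_a\,h_b^{-1}$. Now put $\alpha_{an}=h_a=\alpha_{na}^{-1}$ and $\alpha_{nn}=1$, and continue inductively.
\end{proof}

\section{Bounded sections}\label{sec:bounded}

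\subsection{Normalisable and bounded sections}

\begin{definition}
A Hilbert section $E$ is \dfn{simple} if $\End(E)\cong\FC$, and \dfn{normalisable} if $\dim\End(E)<\infty$. It is \dfn{bounded} if $E\otimes F$ is normalisable for every normalisable section $F$ of every gerbe on $M$. The full categories of normalisable and of bounded sections of $\CL$ are $\Gn(M,\CL)$ and $\Gb(M,\CL)$.
\end{definition}

By Lemma~\ref{lem:hol}, minimal projections split a normalisable section into finitely many simple summands. By Schur's lemma, the morphisms between two simple sections are either all zero or the multiples of one unitary. Hence the normalisable sections are exactly the finite sums of simple ones, and it suffices to test boundedness on simple $F$.

\begin{proposition}\label{prop:closure}
\begin{enumerate}
\item Bounded sections are normalisable. They are closed under finite direct sums, summands, conjugation and tensor products.
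\item Sections of finite rank are bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): For the first claim take $F$ to be the trivial line bundle. The others follow from the corresponding properties of normalisable sections under sums, summands and conjugation, and from $(E_1\otimes E_2)\otimes F\cong E_1\otimes(E_2\otimes F)$.

(2): Let $V$ have rank $n$ and let $F$ be simple. Write $T\in\End(V\otimes F)$ as a matrix $(T_{jk})$ over $\CB(H_F)$. The partial trace $\sum_jT_{jj}$ commutes with $\pi_F$, so it is a scalar $t(T)$. For $T\geq0$ we have $\|T\|\leq\sum_j\|T_{jj}\|\leq n\,t(T)$. Since $t(1)=n$, there are at most $n^2$ mutually orthogonal non-zero projections in $\End(V\otimes F)$. A von Neumann algebra with this property is finite-dimensional.
\end{proof}

\subsection{Generic connections}

\begin{definition}
A Hilbert section $E$ of infinite rank is \dfn{primitive} if
\begin{itemize}
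\item[{\rm(P1)}] the operators $z\,\pi_E(\gamma)$, with $z\in\sU(1)$, are strongly dense in $\sU(H_E)$, and
\item[{\rm(P2)}] some value $R_a(v,w)$ of the curvature is not the sum of a scalar and a compact operator.
\end{itemize}
\end{definition}

Both conditions are independent of the base point, and (P1) implies that $E$ is simple. The connections on a fixed twisted bundle form an affine Fr\'echet space in the compact-open $C^\infty$ topology. We shall perturb them by adding a compactly supported form to $\theta_{a_0}$, and its conjugates to the other $\theta_b$.

\begin{lemma}\label{lem:perturb}
Let $E$ be a Hilbert section and $O\subset U_{a_0}$ an open neighbourhood of $m_0$. There are loops $\gamma_1,\gamma_2$ in $O$ at $m_0$ with the following property. For all $w_1,w_2\in\fru(H_E)$ there is a perturbation of the connection, compactly supported in $O\setminus\{m_0\}$ and depending linearly and continuously on $(w_1,w_2)$, which changes $\pi_E(\gamma_j)$ into $\pi_E(\gamma_j)\,\de^{w_j}$ for $j=1,2$.
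\end{lemma}

\begin{proof}
Take the boundaries of two small rectangles in a coordinate plane which meet only in their common corner $m_0$. Choose disjoint boxes $Q_j\subset O$ such that $Q_j$ misses the other loop and meets $\gamma_j$ in one straight segment, with coordinate $t$ increasing along $\gamma_j$. Let $P_j(t)$ be the transport along $\gamma_j$ from $m_0$ to the point $t$ of this segment. Let $\chi_j$ be a bump function in $Q_j$ with integral $1$ along the segment. Add the form $-\sum_j\chi_j\,P_j(t)\,w_j\,P_j(t)^{-1}\,\dd t$. The new transport along the segment is $P_j(t)\,Y(t)$ with $\dot Y=\chi_j\,w_j\,Y$, so $Y$ runs from $1$ to $\de^{w_j}$.
\end{proof}

\begin{proposition}\label{prop:generic}
On a twisted bundle of infinite rank, the primitive connections form a dense $G_\delta$ set. More precisely, any connection can be made primitive by an arbitrarily small perturbation supported in any given non-empty open set. If {\rm(P2)} already holds at $m_0$, the perturbation can be chosen to vanish near $m_0$.
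\end{proposition}

\begin{proof}
Write $K=H_E$. Condition (P2) is open. Each holonomy $\pi_E(\gamma)$ depends continuously in norm on the connection, and the strong topology of $\sU(K)$ has a countable base. So (P1) is a countable intersection of open conditions.

Put the base point in the given open set and choose coordinates $t^1,\dots,t^d$ centred there. Let $p$ be a projection of infinite rank and corank. Adding $\epsilon\,t^1\,\di\,p\,\dd t^2$, cut off away from $m_0$, changes $R_{a_0}(\partial_1,\partial_2)$ at $m_0$ by $\epsilon\,\di\,p$. So we may assume that (P2) holds at $m_0$.

By Lemma~\ref{lem:perturb}, small perturbations away from $m_0$ realise every pair $(u_1,u_2)$ close in norm to $(\pi_E(\gamma_1),\pi_E(\gamma_2))$. By the spectral theorem we may take $u_1$ diagonal in an orthonormal basis $(e_j)$, with eigenvalues $\de^{2\pi\di\,r_j}$ such that $1,r_1,r_2,\dots$ are rationally independent. We may then take $u_2$ such that all coordinates of $u_2e_1$ are non-zero.

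Let $\mathsf G$ be the strong closure in $\sU(K)$ of the group generated by $u_1$ and $u_2$. By Kronecker's theorem it contains all diagonal unitaries. The set $\mathfrak g$ of all $x\in\fru(K)$ with $\de^{\FR x}\subset\mathsf G$ is norm closed and invariant under conjugation by $\mathsf G$. It is a real vector space by the Lie-Trotter formula, and hence a Lie algebra. It contains each $\di\,e_{jj}$, and $\di\,q$ for the projection $q$ onto $u_2e_1$. For $j\neq k$ it therefore contains
\begin{equation}
[\di\,e_{jj},[\di\,e_{kk},\di\,q]]=\di\,(e_{jj}\,q\,e_{kk}+e_{kk}\,q\,e_{jj})\neq0~.
\end{equation}
Conjugating by diagonal unitaries gives $\fru(\infty)\subset\mathfrak g$. As $\bigcup_n\sU(n)$ is strongly dense in $\sU(K)$, condition (P1) follows.
\end{proof}

Boundedness is a real restriction, even on simple sections.

\begin{example}\label{ex:unbounded}
Let $H=\bigotimes_{n\geq1}\FC^2$ be the infinite tensor product with orthonormal basis indexed by the finite subsets of the factors; representations of this kind are familiar from~\cite{JN}. In terms of the Pauli matrices acting on the factors, put
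\begin{equation}
w_1=\di\,\sum_{n\geq1}2^{-n}\,\sigma_3^{(n)}~,\qquad w_2=\di\,\sum_{n\geq1}2^{-n}\,\sigma_1^{(n)}~.
\end{equation}
Then $w_1$ is diagonal with distinct eigenvalues, and $w_2$ connects any two basis vectors in finitely many steps. So only scalars commute with both. Apply Lemma~\ref{lem:perturb} to the trivial connection on $M\times H$. As $\|w_j\|\leq1$, the operator $w_j$ is a function of $\de^{w_j}$, and the resulting section $E$ of $\CI_0$ is simple. But for every $n$, the exchange of the two $n$-th factors of $H\otimes H$ commutes with $w_j\otimes1+1\otimes w_j$. Hence $E\otimes E$ is not normalisable.
\end{example}

\subsection{Primitive sections are bounded}

The idea of the next proof is that an arbitrary simple section can depend on a primitive one only through a tensor representation of bounded degree. We use the theorem of Kadison and Sakai that every derivation of a von Neumann algebra is inner~\cite{Kadison,Sakai}, together with Lemma~\ref{lem:KO}.

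\begin{theorem}\label{thm:key}
Every primitive section is bounded.
\end{theorem}

\begin{proof}
Let $E$ be primitive and $F$ simple, with fibres $K=H_E$ and $H=H_F$. Let $\CR$ be the von Neumann algebra on $K\otimes H$ generated by the operators $\pi_E(\gamma)\otimes\pi_F(\gamma)$. We have to show that $\CR'=\End(E\otimes F)$ is finite-dimensional. Consider
\begin{equation}
\frl=\big\{(x,y)\in\fru(K)\oplus\fru(H)\ \big|\ x\otimes1+1\otimes y\in\CR\big\}~.
\end{equation}
This is a $\sigma$-weakly closed real Lie algebra. It contains $(\di,0)$ and $(0,\di)$, and it is invariant under conjugation by the pairs $(\pi_E(\gamma),\pi_F(\gamma))$.

\smallskip\noindent
\emph{Step 1: The projection $\frl\to\fru(K)$ is surjective.}
Choose the base point where (P2) holds. The curvature of $E\otimes F$ commutes with $\CR'$, so its values at the base point lie in $\CR$. This gives $(x_0,y_0)\in\frl$ such that the essential spectrum of $-\di\,x_0$ contains two points $s\neq t$. Let $C$ be the projection to $\fru(K)$ of
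\begin{equation}
\big\{(x,y)\in\frl\ \big|\ \|x\|\leq\|x_0\|~,\ \|y\|\leq\|y_0\|\big\}~.
\end{equation}
The set $C$ is convex, $\sigma$-weakly compact and invariant under conjugation by all $\pi_E(\gamma)$. By (P1) it is invariant under conjugation by all of $\sU(K)$.

Let $p$ be any projection on $K$. Choose an orthonormal basis $(v_j)$ of eigenvectors of $s+(t-s)\,p$, with eigenvalues $c_j\in\{s,t\}$. As $s$ and $t$ lie in the essential spectrum, for every $n$ there are orthonormal vectors $f_1,\dots,f_n$ with $\|x_0f_j-\di\,c_jf_j\|\leq1/n$. Choose a unitary $u_n$ with $u_nf_j=v_j$ for $j\leq n$. Then $u_n\,x_0\,u_n^*$ converges strongly to $\di\,(s+(t-s)\,p)$, which therefore lies in $C$. Every operator $0\leq r\leq1$ is a norm limit of convex combinations of projections, so $\di\,(s+(t-s)\,r)\in C$ as well. These elements and the scalars span $\fru(K)$.

\smallskip\noindent
\emph{Step 2: Splitting off the kernel.}
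Consider the von Neumann algebra
\begin{equation}
\CN=\{y\in\CB(H)\mid1\otimes y\in\CR\}~.
\end{equation}
For $(x,y)\in\frl$, the commutator with $y$ preserves $\CN$. By the Kadison-Sakai theorem there is $z\in\CN$ with $y-z\in\CN'$. Since $y$ is skew-adjoint, we may replace $z$ by its skew-adjoint part, and then $(0,z)\in\frl$. Hence the $\sigma$-weakly closed Lie algebra
\begin{equation}
\frl_0=\{(x,y)\in\frl\mid y\in\CN'\}
\end{equation}
still surjects onto $\fru(K)$. The kernel consists of the skew-adjoint elements of the centre of $\CN$.

Let $\CA\subset\CN'$ be the von Neumann algebra generated by the second components of $\frl_0$. Given a marked loop $\gamma$, write $\pi_E(\gamma)=\de^x$ with $x\in\fru(K)$ and choose $(x,y)\in\frl_0$. Then $\de^x\otimes\de^y\in\CR$, so $\de^{-y}\,\pi_F(\gamma)\in\CN$. As $F$ is simple, it follows that
\begin{equation}\label{eq:generate}
(\CA\cup\CN)''=\CB(H)~.
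\end{equation}
The centres of $\CA$ and of $\CN$ commute with both algebras, so both are factors. In particular the kernel of $\frl_0\to\fru(K)$ is $\FR\,(0,\di)$.

\smallskip\noindent
\emph{Step 3: A bounded representation of $\fru(\infty)$.}
By the open mapping theorem there is a constant $c$ such that every $x\in\fru(K)$ has a lift $(x,y)\in\frl_0$ with $\|y\|\leq c\,\|x\|$. Fix an orthonormal basis of $K$. The preimage of $\frsu(n)$ in $\frl_0$ is a central extension of a semisimple Lie algebra by $\FR$, so it has a unique splitting. By uniqueness these splittings are compatible, and they define a representation $\rho:\frsu(\infty)\to\fru(H)$ with $(x,\rho(x))\in\frl_0$.

For $x\in\frsu(n)$ write $\rho(x)=y+\di\,\mu$ with $\|y\|\leq c\,\|x\|$ and $\mu\in\FR$. The restriction of $\rho$ to $\frsu(n)$ integrates to $\sSU(n)$, and the average of the conjugates of $\rho(x)$ under this group is zero. Hence $|\mu|\leq\|y\|$ and $\|\rho(x)\|\leq2c\,\|x\|$. Now $\frsu(\infty)$ is dense in $\fru(\infty)$ in the operator norm, because a trace can be spread over many diagonal entries. So $\rho$ extends to a representation of $\fru(\infty)$ with the same bound and with graph in $\frl_0$.

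This representation generates $\CA$. Indeed, given $(x,y)\in\frl_0$, let $x_n\in\fru(n)$ be the compression of $x$ to the first $n$ basis vectors. The bounded sequence $\rho(x_n)$ has a $\sigma$-weak cluster point $\tilde y$. Then $(x,\tilde y)\in\frl_0$, so $y-\tilde y$ is a scalar.

\smallskip\noindent
\emph{Step 4: Conclusion.}
By Lemma~\ref{lem:KO}~(2), $\rho$ contains an irreducible subrepresentation $S$ which embeds in some $K^{k,l}=K^{\otimes k}\otimes\overline K{}^{\otimes l}$. As $\CA$ is a factor, $\rho$ is a multiple of $S$. That is, $H=S\otimes\tilde H$ and $\CA=\CB(S)\otimes1$. Since $\CN$ commutes with $\CA$, equation \eqref{eq:generate} forces $\CN=1\otimes\CB(\tilde H)$.

An element of $\CR'$ commutes with $1\otimes\CN$, so it has the form $T\otimes1$ with $T\in\CB(K\otimes S)$. It also commutes with $x\otimes1+1\otimes\rho(x)$ for all $x\in\fru(\infty)$. Thus $T$ lies in the commutant of $\fru(\infty)$ on $K\otimes S\subset K^{k+1,l}$, which is finite-dimensional by Lemma~\ref{lem:KO}~(1).
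\end{proof}

\section{The 2-category of bounded morphisms}\label{sec:2cat}

\subsection{Monoidal structure}

\begin{definition}
The 2-category $\Grb_{\rm b}(M)$ has line bundle gerbes with connective structure as its objects. The category of morphisms $\CL_1\to\CL_2$ is $\Gb(M,\CL_1^*\otimes\CL_2)$. Composition and the tensor product of 1-morphisms are both given by the tensor product of sections.
\end{definition}

This is well defined by Proposition~\ref{prop:closure}. Its coherence data are the associativity and symmetry isomorphisms of the tensor product of Hilbert spaces, which are parallel. Restricting to finite rank gives the local description of the 2-category $\Grb(M)$ of~\cite{BSS}.

For a normalisable section $E$, let $E_\fin$ be the sum of its simple summands of finite rank.

\begin{lemma}\label{lem:fin}
If $E$ is bounded and $F$ is normalisable, then $(E\otimes F)_\fin=E_\fin\otimes F_\fin$.
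\end{lemma}

\begin{proof}
By symmetry it suffices to show that $S\otimes G$ has no non-zero summand of finite rank when $S$ is simple of infinite rank and $G$ is any Hilbert section. If $q$ were the projection onto such a summand, its partial trace over $H_G$ would be a non-zero positive trace-class operator on $H_S$ commuting with $\pi_S$. But such an operator has to be a scalar.
\end{proof}

Thus $E\mapsto E_\fin$ is a monoidal retraction of $\Grb_{\rm b}(M)$ onto $\Grb(M)$. It also follows that a simple section of infinite rank has no categorical dual. Moreover, any monoidal theory with a non-zero Hilbert section $E$ of a non-torsion gerbe must admit higher functions of infinite rank, namely $\overline E\otimes E$.

\subsection{Closed structure}

In finite rank the internal hom is $\overline E\otimes F$. This formula cannot persist, since for a simple $E$ of infinite rank the identity of $E$ is not represented by a parallel section of $\overline E\otimes E$. The following estimate replaces it.

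\begin{proposition}\label{prop:estimate}
Let $E$ and $F$ be Hilbert sections of $\CL_1$ and $\CL_2$ such that $E\otimes F$ is normalisable. Then
\begin{equation}
\sum_S\big(\dim\Hom(S\otimes E,F)\big)^2\leq\dim\End(E\otimes F)~,
\end{equation}
where $S$ runs over the isomorphism classes of simple sections of $\CL_1^*\otimes\CL_2$.
\end{proposition}

\begin{proof}
We pass to adjoints. Take pairwise non-isomorphic simple sections $S_1,\dots,S_r$, and for each $j$ take $k_j$ linearly independent morphisms $F\to S_j\otimes E$. Combine them into one morphism $J:F\to X\otimes E$, where $X=\bigoplus_jS_j^{\oplus k_j}$. Then $\End(X)$ is a sum of matrix algebras, of total dimension $\sum_jk_j^2$.

Let $\sigma$ be the flip of $E\otimes E$, and define a linear map
\begin{equation}
T:\End(X)\longrightarrow\End(F\otimes E)~,\qquad T(c)=(J^*\otimes1_E)\,(c\otimes\sigma)\,(J\otimes1_E)~.
\end{equation}
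It suffices to show that $T$ is injective. For $e\in H_E$, let $J_e:H_F\to H_X$ be $J$ followed by the contraction of the second factor with $e$. Then
\begin{equation}\label{eq:T}
\big\langle f_1\otimes e_1,\,T(c)(f_2\otimes e_2)\big\rangle=\big\langle J_{e_2}f_1,\,c\,J_{e_1}f_2\big\rangle
\end{equation}
for all $e_1,e_2\in H_E$ and $f_1,f_2\in H_F$. The closed span of the vectors $J_ef$ is $\pi_X$-invariant. The projection $q\in\End(X)$ onto its complement satisfies $(q\otimes1)\,J=0$, so $q=0$ by linear independence. Hence these vectors span a dense subspace of $H_X$, and \eqref{eq:T} shows that $T(c)=0$ implies $c=0$.
\end{proof}

For bounded $E$ and $F$ we can therefore form the finite sum
\begin{equation}
[E,F]=\bigoplus_S\,\Hom(S\otimes E,F)\otimes S
\end{equation}
over the simple bounded sections $S$ of $\CL_1^*\otimes\CL_2$.

\begin{theorem}\label{thm:2cat}
$\Grb_{\rm b}(M)$ is a closed symmetric monoidal 2-category. Its morphism categories are non-zero, semisimple and abelian, with finite-dimensional spaces of 2-morphisms, and the tensor product distributes over direct sums. For bounded $X,E,F$ there are natural isomorphisms
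\begin{equation}\label{eq:adjunction}
\Hom(X\otimes E,F)\cong\Hom(X,[E,F])~.
\end{equation}
\end{theorem}

\begin{proof}
By definition, the 1-morphisms $\CL_1\otimes\CL_2\to\CL_3$ are the 1-morphisms $\CL_1\to\CL_2^*\otimes\CL_3$, so the monoidal structure is closed. The morphism categories are non-zero by Propositions~\ref{prop:exist} and~\ref{prop:generic} and Theorem~\ref{thm:key}. By Proposition~\ref{prop:closure} and Schur's lemma, each is equivalent to the category of finitely supported families of finite-dimensional vector spaces indexed by its simple objects. Hence it is semisimple and abelian. Distributivity is inherited from Hilbert spaces. Finally, both sides of \eqref{eq:adjunction} are linear functors of $X$, and they agree on simple objects by the definition of $[E,F]$.
\end{proof}

\section{2-Hilbert spaces from arbitrary line bundle gerbes}\label{sec:2hilb}

\subsection{The inner product}

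We use the notion of 2-Hilbert space from~\cite[Section~5.1]{BSS}. It is a $\Hilb$-module category $\mathscr H$ with a functor $\langle-,-\rangle:\mathscr H^{\rm op}\times\mathscr H\to\Hilb$ and natural isomorphisms
\begin{equation}\label{eq:axioms}
\begin{gathered}
\langle E,W\otimes F\rangle\cong W\otimes\langle E,F\rangle~,\qquad
\langle E,F\rangle\cong\langle F,E\rangle^*~,\\
\langle E,F_1\oplus F_2\rangle\cong\langle E,F_1\rangle\oplus\langle E,F_2\rangle
\end{gathered}
\end{equation}
for $W\in\Hilb$, such that $\langle E,E\rangle=0$ only for $E=0$.

The fibrewise trace is not available in infinite rank. As in Baez's description of 2-Hilbert spaces~\cite{Baez}, we instead give each simple object a positive weight. Put $\delta(S)=\dim H_S$ if this is finite, and $\delta(S)=1$ otherwise. For a normalisable section $E\cong\bigoplus_SS^{\oplus k_S}$, the algebra $\End(E)$ is a sum of matrix algebras indexed by $S$, and we define
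\begin{equation}
\tau_E=\sum_S\delta(S)\,\mathrm{tr}_{k_S}~.
\end{equation}
Let $\langle E,F\rangle$ be the space $\Hom(E,F)$ with the scalar product $(f_1,f_2)\mapsto\tau_E(f_1^*f_2)$.

\begin{theorem}\label{thm:2hilb}
For every line bundle gerbe $\CL$, this makes $\Gb(M,\CL)$ and $\Gn(M,\CL)$ into semisimple abelian 2-Hilbert spaces, each with continuum many isomorphism classes of simple objects. In each of them, the objects of finite rank form an orthogonal direct summand, which is the 2-Hilbert space $\Gamma(M,\CL)$ of~\cite{BSS}.
\end{theorem}

\begin{proof}
We regard $W\in\Hilb$ as a trivial bundle with trivial connection, acting by the tensor product. Semisimplicity was shown above, and the same argument applies to $\Gn$. It gives
\begin{equation}
\langle E,F\rangle\cong\bigoplus_S\,\Hom(S,E)^*\otimes\Hom(S,F)~,
\end{equation}
where $\Hom(S,E)$ carries the scalar product $f_1^*f_2\in\End(S)=\FC$ and the summand $S$ is weighted by $\delta(S)$. The isomorphisms \eqref{eq:axioms} and non-degeneracy follow, and the isomorphisms are unitary. In finite rank $\tau_E$ is the fibrewise trace, so the scalar product is that of~\cite{BSS}. Simple objects of finite and of infinite rank are orthogonal.

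To count simple objects, take a twisted bundle of infinite rank and a projection $p$ of infinite rank and corank. For $r>0$ choose a connection with $\theta_{a_0}=r\,t^1\,\di\,p\,\dd t^2$ near $m_0$. By Proposition~\ref{prop:generic} it can be made primitive without changing it near $m_0$. The resulting sections are simple and bounded. They are pairwise non-isomorphic, because $R_{a_0}(\partial_1,\partial_2)$ has spectrum $\{0,\di\,r\}$ at $m_0$. There are no more than continuum many classes, since a section is determined by countably many operators.
\end{proof}

The line bundle gerbe metric of~\cite[Section~4.5]{BSS} also extends. We characterise it by an adjunction, following Bunk's treatment of the torsion case~\cite{Bunk}.

\begin{corollary}\label{cor:metric}
For $E,F\in\Gb(M,\CL)$, the hermitean vector bundle with connection $\frh(E,F)=[E,F]_\fin$ has finite rank, and its space of parallel sections is $\langle E,F\rangle$. For vector bundles $V$ of finite rank with hermitean connection there are natural isomorphisms
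\begin{equation}
\frh(E,V\otimes F)\cong V\otimes\frh(E,F)~,\qquad\frh(F,E)\cong\frh(E,F)^*~.
\end{equation}
If $E$ and $F$ have finite rank, then $\frh(E,F)\cong\overline E\otimes F$.
\end{corollary}

\begin{proof}
By \eqref{eq:adjunction}, $\frh(E,F)$ represents the functor $W\mapsto\Hom(W\otimes E,F)$ on bundles $W$ of finite rank. Taking $W$ to be the trivial line bundle gives the parallel sections. Sections of finite rank have duals, which gives the first isomorphism and the last claim. For the second isomorphism, combine this duality with \eqref{eq:axioms}:
\begin{equation}
\begin{aligned}
\Hom(W,\frh(F,E))&\cong\Hom(F,W^*\otimes E)\cong\Hom(W^*\otimes E,F)^*\\
&\cong\Hom(W^*,\frh(E,F))^*\cong\Hom(W,\frh(E,F)^*)~.
\end{aligned}
\end{equation}
The Yoneda lemma completes the proof.
\end{proof}

\subsection{The prequantisation functor}

Both $\Gb(M,-)$ and $\Gn(M,-)$ are 2-functors from $\Grb_{\rm b}(M)$ to 2-Hilbert spaces, with 1-morphisms acting by the tensor product. The first is represented by the unit $\CI_0$. It is therefore lax symmetric monoidal, via
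\begin{equation}
\otimes:\Gb(M,\CL_1)\times\Gb(M,\CL_2)\longrightarrow\Gb(M,\CL_1\otimes\CL_2)~.
\end{equation}
The monoidal structure in~\cite[Theorem~5.9]{BSS} arises in the same way.

\begin{remark}
These choices are maximal. Any full category of Hilbert sections with finite-dimensional morphism spaces lies in $\Gn$, and the bounded 1-morphisms are exactly those which act on the categories $\Gn$ after tensoring with an arbitrary gerbe. By Example~\ref{ex:unbounded}, $\Gn$ itself is not closed under tensor products.
\end{remark}

Each $\Gb(M,\CL)$ is a module over the category of higher functions $\mathscr F=\Gb(M,\CI_0)$. A \emph{unitary module functor} is a linear functor $\Phi$ commuting with adjoints, together with natural unitaries $s_{P,E}:\Phi(P\otimes E)\to P\otimes\Phi E$ for $P\in\mathscr F$, which are the identity for the unit $P$ and satisfy
\begin{equation}\label{eq:coherence}
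s_{P\otimes Q,E}=(1_P\otimes s_{Q,E})\circ s_{P,Q\otimes E}~.
\end{equation}
Morphisms between such functors are natural transformations compatible with $s$.

For line bundles, the $C^\infty(M)$-linear maps between spaces of sections are the bundle maps. The categorified statement fails for the sections of~\cite{BSS}, which vanish for all non-torsion gerbes. It holds for bounded sections.

\begin{theorem}\label{thm:functor}
For all gerbes $\CL_1,\CL_2$, the assignment $X\mapsto-\otimes X$ is an equivalence from $\Gb(M,\CL_1^*\otimes\CL_2)$ to the category of unitary $\mathscr F$-module functors $\Gb(M,\CL_1)\to\Gb(M,\CL_2)$.
\end{theorem}

\noindent The proof is a descent argument, which we give in Appendix~\ref{app:descent}.

\begin{corollary}\label{cor:dd}
$\Gb(M,\CL_1)$ and $\Gb(M,\CL_2)$ are unitarily equivalent as $\mathscr F$-modules if and only if $\DD(\CL_1)=\DD(\CL_2)$.
\end{corollary}

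\begin{proof}
By Theorem~\ref{thm:functor}, an equivalence amounts to a section $X$ of $\CL_1^*\otimes\CL_2$ which is invertible under the tensor product, that is, to a section of rank one. Now apply Proposition~\ref{prop:exist}.
\end{proof}

\begin{example}
Let $\CL_k$ be a prequantum gerbe for $(S^3,k\,\mathrm{vol})$, where $\mathrm{vol}$ has integral one and $k\neq0$ is an integer. Cover $S^3$ by two balls overlapping in $S^2\times(-1,1)$. The gerbe is described by a line bundle $L_k$ of degree $k$ on the overlap. Gluing two trivial $\ell^2$-bundles by a unitary isomorphism $L_k\otimes\ell^2\cong\ell^2$ gives a twisted bundle, and a generic connection on it is a simple object of $\Gb(S^3,\CL_k)$. Thus these 2-Hilbert spaces are non-zero and pairwise inequivalent as modules, whereas $\Gamma(S^3,\CL_k)=0$.

Our definitions are invariant under diffeomorphisms. So every symmetry of the gerbe, consisting of a diffeomorphism $\phi$ and an isomorphism $\phi^*\CL_k\to\CL_k$, acts on $\Gb(S^3,\CL_k)$ preserving the inner product. The same conclusions hold for $T^3$ and for compact simple Lie groups.
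\end{example}

\section{Transgression}\label{sec:trans}

The transgression functor $\CT$ of~\cite[Section~7]{BSS} sends a gerbe $\CL$ to a line bundle $\CT\CL$ on the free loop space of $M$. It sends a section $E$ of finite rank to its Wilson loop, which is a section of $\CT\CL$. This assignment is additive and multiplicative. It is also \emph{local}: its value at a smooth loop $\gamma:S^1\to M$ depends only on the isomorphism class of $\gamma^*E$ as a section of $\gamma^*\CL$.

By Lemma~\ref{lem:fin}, the formula $E\mapsto\CT(E_\fin)$ extends $\CT$ to $\Grb_{\rm b}(M)$, compatibly with sums, composition and tensor products. But this extension is not local, and it vanishes on the sections of a non-torsion gerbe. Locality cannot be restored.

\begin{theorem}\label{thm:nogo}
Let $\CL$ be any gerbe and $\gamma:S^1\to M$ any smooth loop. Let $w$ be a function from the objects of $\Gb(M,\CL)$ to an abelian group. If $w(E\oplus F)=w(E)+w(F)$, and if $w(E)$ depends only on the isomorphism class of $\gamma^*E$, then $w=0$.
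\end{theorem}

\begin{proof}
Let $E\neq0$ be bounded. The Hilbert section $E\otimes\ell^2$ has infinite rank. Since $d\geq2$, the complement of $\gamma(S^1)$ is a non-empty open set. By Proposition~\ref{prop:generic} we can perturb $E\otimes\ell^2$ inside this set to a primitive section $F$, which is bounded by Theorem~\ref{thm:key}. Then
\begin{equation}
\gamma^*(E\oplus F)\cong\gamma^*\big(E\otimes(\FC\oplus\ell^2)\big)\cong\gamma^*F~.
\end{equation}
Hence $w(E)+w(F)=w(F)$.
\end{proof}

\begin{remark}
The obstruction is not special to bounded sections. Take any class of Hilbert sections which is closed under sums, conjugates and tensor products, and which contains the trivial line bundle $I$ and some $E$ of infinite rank. Over a constant loop, $I\oplus(\overline E\otimes E)$ and $\overline E\otimes E$ are isomorphic. So a local additive transgression would vanish there on $I$, whose Wilson loop is $1$.

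What does survive is a relative quantity. For suitable pairs of connections whose holonomies differ by trace-class operators, Carey, Johnson and Murray use the trace of this difference as a section of $\CT\CL$~\cite{CJM}.
\end{remark}

\section{Outlook}\label{sec:outlook}

We have shown that generic sections are bounded, but we have not classified the bounded ones. In particular we do not know whether (P2) can be dropped from Theorem~\ref{thm:key}. It entered only in Step~1, where it made the lifts of Step~3 bounded in the operator norm.

Our connection forms take values in bounded operators, and the proof of Theorem~\ref{thm:key} depends on this. Bundles built from positive energy representations of loop groups involve unbounded operators and are not covered. A relation between $\Gb(M,\CL)$ and these representations for a compact Lie group $M$ would presumably require a notion of polarisation, which remains to be found.

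\appendix

\section{\texorpdfstring{Bounded representations of $\fru(\infty)$}{Bounded representations of u(infinity)}}

The following lemma is a special case of the representation theory of Kirillov and Olshanski~\cite{Kirillov,Olshanski}; see~\cite{Neeb} for a full account. We include a short proof of what we need. Let $K$ have the orthonormal basis $(e_j)_{j\in\NN}$, and let $\fru(\infty)$ act on $K^{k,l}=K^{\otimes k}\otimes\overline K{}^{\otimes l}$ in the natural way.

\begin{lemma}\label{lem:KO}
\begin{enumerate}
\item The commutant of $\fru(\infty)$ on $K^{k,l}$ is finite-dimensional.
\item Let $\rho:\fru(\infty)\to\fru(H)$ be a representation on $H\neq0$ with $\|\rho(x)\|\leq c\,\|x\|$ for all $x$, in the operator norms. Then $\rho$ contains an irreducible subrepresentation which embeds in some $K^{k,l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): An operator in the commutant commutes with every $\sU(n)$, and hence with the finitary permutations of the basis. Its matrix entries are therefore constant on the orbits of these permutations on $\NN^{2(k+l)}$. There are finitely many such orbits.

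(2): Extend $\rho$ complex linearly. The operators $h_j=\rho(e_{jj})$ are self-adjoint and commute, and $\|\sum_{j\leq n}\pm h_j\|\leq c$ for all signs and all $n$. Each $h_i-h_j$ has integer spectrum, because representations of $\frsu(2)$ by bounded operators integrate to $\sSU(2)$. So every point $\lambda$ of the joint spectrum satisfies $\sum_j|\lambda_j|\leq c$ and $\lambda_i-\lambda_j\in\RZ$. It is thus a finitely supported sequence of integers. The joint spectrum is countable, and $H$ is the orthogonal sum of the joint eigenspaces.

Choose a joint eigenvalue $\lambda$ which maximises the integer $\sum_j\lambda_j^2\leq c^2$, and a unit eigenvector $\xi$. If $i\neq j$ and $\lambda_i\geq\lambda_j$, then raising $\lambda_i$ and lowering $\lambda_j$ by one increases this sum. Hence $\rho(e_{ij})\,\xi=0$. Let $\eta\in K^{k,l}$ be the unit vector proportional to
\begin{equation}
\bigotimes_{t\geq1}\Big(\bigwedge_{\lambda_j\geq t}e_j\Big)\otimes\bigotimes_{t\geq1}\Big(\bigwedge_{\lambda_j\leq-t}\overline{e_j}\Big)~,
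\end{equation}
with empty factors omitted. It also has weight $\lambda$ and is annihilated by the same $e_{ij}$.

Order $\NN$ totally so that $\lambda$ is non-increasing. Then $\xi$ and $\eta$ are highest weight vectors of the same weight in unitary representations. By the Poincar\'e-Birkhoff-Witt theorem, $\langle\xi,\rho(u)\,\xi\rangle=\langle\eta,u\,\eta\rangle$ for all $u$ in the enveloping algebra. The closed subrepresentations generated by $\xi$ and $\eta$ are therefore unitarily equivalent. By (1) they contain an irreducible one.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:functor}}{Proof of the theorem on module functors}}\label{app:descent}

The argument follows the pattern of faithfully flat descent, cf.~\cite{KO}. We work with intertwiners by Lemma~\ref{lem:hol}, and suppress the reordering of tensor factors. An operator is \emph{trivial on a factor} $V$ if it has the form $1_V\otimes T$, or equivalently if it commutes with $\CB(H_V)$. An operator which is trivial on two factors separately is trivial on their product.

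Fix a non-zero $Z\in\Gb(M,\CL_1^*)$. Below, $E,E_0,E_1,\dots$ are non-zero objects of $\Gb(M,\CL_1)$. All of these exist by Theorem~\ref{thm:2cat}, and $Z\otimes E\in\mathscr F$.

\smallskip\noindent
\emph{Step 1: Full faithfulness.}
The map $f\mapsto1\otimes f$ is clearly injective. Let $\nu$ be a module transformation from $-\otimes X$ to $-\otimes Y$. Naturality and compatibility with the action give
\begin{equation}
1_{Z\otimes E_2}\otimes\nu_{E_1}=\nu_{Z\otimes E_1\otimes E_2}=1_{Z\otimes E_1}\otimes\nu_{E_2}~.
\end{equation}
Hence $\nu_E=1_E\otimes f$ with $f$ independent of $E$. As $\nu_E$ is an intertwiner, so is $f$.

\smallskip\noindent
\emph{Step 2: A descent datum.}
Let $(\Phi,s)$ be a unitary module functor. Applying $s$ to $\Phi(Z\otimes E_1\otimes E_2)$ in the two possible ways gives a natural unitary
\begin{equation}
\tilde c_{E_1,E_2}=s_{Z\otimes E_1,E_2}\circ s_{Z\otimes E_2,E_1}^{-1}:\ Z\otimes E_2\otimes\Phi E_1\longrightarrow Z\otimes E_1\otimes\Phi E_2~.
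\end{equation}
Similarly, $s$ identifies $\Phi(Z\otimes Z\otimes E_1\otimes E_2\otimes E_3)$ with three objects, according to which $E_i$ remains under $\Phi$. The transitions $c_{ij}$ from the $i$-th to the $j$-th satisfy $c_{23}\,c_{12}=c_{13}$.

By \eqref{eq:coherence} and naturality, we may compute $c_{12}$ by first extracting $E_3$ together with either copy of $Z$. So $c_{12}$ equals $\tilde c_{E_1,E_2}$ acting with the other copy of $Z$, tensored with the identity of the extracted factors. Since either copy can be used, $\tilde c_{E_1,E_2}$ is trivial on $Z$. We obtain natural unitary intertwiners
\begin{equation}
c_{E_1,E_2}:E_2\otimes\Phi E_1\longrightarrow E_1\otimes\Phi E_2
\end{equation}
with $c_{E_2,E_1}=c_{E_1,E_2}^{-1}$ and
\begin{equation}\label{eq:cocycle}
(1_{E_1}\otimes c_{E_2,E_3})\,(1_{E_3}\otimes c_{E_1,E_2})=1_{E_2}\otimes c_{E_1,E_3}~.
\end{equation}
For $P\in\mathscr F$, equation \eqref{eq:coherence} also gives
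\begin{equation}\label{eq:cmodule}
c_{P\otimes E_1,E_2}=(1_P\otimes c_{E_1,E_2})\,(1_{E_2}\otimes s_{P,E_1})~.
\end{equation}

\smallskip\noindent
\emph{Step 3: The section $X$.}
Fix $E_0$ and let $x\in\CB(H_{E_0})$. The operator $x$ commutes with $1_{E_0}\otimes c_{E_1,E_2}$. By \eqref{eq:cocycle} it follows that
\begin{equation}
1_{E_2}\otimes\big(c_{E_0,E_1}^{-1}\,(x\otimes1)\,c_{E_0,E_1}\big)=1_{E_1}\otimes\big(c_{E_0,E_2}^{-1}\,(x\otimes1)\,c_{E_0,E_2}\big)
\end{equation}
on $E_1\otimes E_2\otimes\Phi E_0$. This operator is trivial on both $E_1$ and $E_2$. So there is $\iota(x)\in\CB(H_{\Phi E_0})$, independent of $E$, with
\begin{equation}\label{eq:iota}
c_{E_0,E}^{-1}\,(x\otimes1)\,c_{E_0,E}=1_E\otimes\iota(x)~.
\end{equation}
The map $\iota$ is a normal unital $*$-homomorphism, and it is equivariant for conjugation by holonomies. Hence $H_{\Phi E_0}\cong H_{E_0}\otimes H$ with $\iota(x)=x\otimes1$, and $\pi_{\Phi E_0}(\gamma)\in\pi_{E_0}(\gamma)\otimes\sU(H)$ for all $\gamma$. Lemma~\ref{lem:hol}~(3) provides a Hilbert section $X$ of $\CL_1^*\otimes\CL_2$ and a parallel unitary $\psi:\Phi E_0\to E_0\otimes X$ which carries $\iota(x)$ to $x\otimes1$.

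The section $X$ is bounded. Indeed, for normalisable $F$ the algebra $\End(X\otimes F)$ embeds in $\End(E_0\otimes X\otimes F)\cong\End(\Phi E_0\otimes F)$, which is finite-dimensional.

\smallskip\noindent
\emph{Step 4: The isomorphism $\Phi\cong-\otimes X$.}
By \eqref{eq:iota}, the unitary
\begin{equation}
(1_E\otimes\psi)\,c_{E,E_0}:\ E_0\otimes\Phi E\longrightarrow E\otimes E_0\otimes X
\end{equation}
commutes with $\CB(H_{E_0})$. It therefore equals $1_{E_0}\otimes\psi_E$ for a parallel unitary $\psi_E:\Phi E\to E\otimes X$. This is natural in $E$ because $c_{E,E_0}$ is, and \eqref{eq:cmodule} gives $\psi_{P\otimes E}=(1_P\otimes\psi_E)\,s_{P,E}$. Thus $\Phi$ and $-\otimes X$ are isomorphic as module functors. \qed

\end{document}
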